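\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{A CAT(0) group with no almost convex Cayley graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a torsion-free CAT(0) group $G$ which is not almost convex with respect to any finite generating set. In fact, no connected locally finite graph on which $G$ acts properly and cocompactly is almost convex. We deduce that no Cayley graph of $G$ has the falsification by fellow traveler property or either of the loop shortening properties. In contrast, every CAT(0) group is minimally almost convex for a suitable generating set.
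\end{abstract}

\section{Introduction}

Balls in a CAT(0) space are convex, and Cannon's almost convexity \cite{Cannon} is the counterpart of this fact for Cayley graphs. It has been established for many non-positively curved groups, including hyperbolic groups \cite{Cannon}, virtually abelian groups \cite{NS}, Coxeter groups \cite{DS} and Wise's non-Hopfian group \cite{ElderWise}. The property depends on the generating set \cite{Thiel}, and Elvey Price \cite{EP} showed that even $F_2\times F_2$ has a Cayley graph which fails every non-trivial almost convexity condition. In that example one can simply return to the standard generators. This leaves a more basic question: does every CAT(0) group have at least one almost convex Cayley graph?

In this article we show that the answer is no. Our main result, Theorem \ref{thm:main}, is that \emph{there is a torsion-free CAT(0) group $G$ which does not act properly and cocompactly on any almost convex graph}. Each of the following properties therefore fails for every finite generating set of $G$:
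\begin{itemize}
\item almost convexity, which also fails in every group containing $G$ with finite index;
\item the falsification by fellow traveler property;
\item the basepoint loop shortening property.
\end{itemize}
In the last section we add the loop shortening property to this list. Almost convexity cannot be replaced by minimal almost convexity here, since every CAT(0) group satisfies the latter for some generating set (Proposition \ref{prop:linear}).

Since the graph is arbitrary, we work with the stable norms that it induces on free abelian subgroups. The proof has three steps. First, irrational rotations force most of these norms to be Euclidean, while discreteness of the graph prevents two of them from being Euclidean on any open set of directions. Second, one of the two exceptional flats sits in a cycle of flats of total angle exactly $2\pi$. The mismatch of norms focuses geodesics, so that two geodesics with a common source meet at a positive, possibly tiny, angle. Third, the other exceptional flat acts as a lens which increases this angle. We obtain angles arbitrarily close to $\pi$, which almost convexity forbids.

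Lattices in Sol \cite{CFGT} and solvable Baumslag--Solitar groups \cite{MS} are known to have no almost convex generating set, but these groups have exponential Dehn function. To our knowledge no CAT(0) example was previously known. As in those papers and in \cite{EP}, the final contradiction comes from two competing geodesics separated by a region of high word length. The HNN extensions by irrational rotations are due to Leary and Minasyan \cite{LM}, who used them to obtain CAT(0) groups which are not biautomatic. The idea of constraining a stable norm by its symmetries appears in work of Hoda \cite{Hoda}.

\section{Balls in graphs and almost convexity conditions}

Let $\Gamma$ be a connected locally finite graph with a base vertex, and let $d$ be the path metric in which edges have length $1$. We write $B(r)$ for the closed ball of radius $r$ about the base vertex in this metric space.

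\begin{defn}
The graph $\Gamma$ satisfies $\mathrm{AC}_f$ if, for all large integers $r$, any two vertices at distance $r$ from the base vertex and at most $2$ from each other are joined in $B(r)$ by a path of length at most $f(r)$. It is \emph{almost convex} (AC) if $f$ can be taken constant. It satisfies Po\'enaru's condition $P(2)$ if $f$ can be taken sublinear, M$'$AC if $f(r)=2r-2$ is possible, and MAC if $f(r)=2r-1$ is possible.
\end{defn}

See \cite{EH} for a comparison of these conditions. We will use almost convexity only through the following lemma.

\begin{lemma}\label{lem:push}
If $\Gamma$ is almost convex, there is a constant $C$ with the following property for all large $r$. If two vertices of $B(r)$ are joined by an edge path $p$ in $B(r+m)$, then they are joined by an edge path in $B(r)$ lying within distance $Cm$ of $p$.
\end{lemma}
\begin{proof}
By induction we may assume that $m=1$. Each part of $p$ outside $B(r)$ consists of one or two edges and has both ends at distance $r$ from the base vertex. Replace it by a path of bounded length in $B(r)$.
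\end{proof}

The next observation is elementary, and we include it to show what the CAT(0) inequality does give.

\begin{prop}\label{prop:linear}
For each $\eps>0$, every CAT(0) group has a Cayley graph satisfying $\mathrm{AC}_f$ with $f(r)=\eps r$. In particular it has one satisfying M$'$AC and MAC.
\end{prop}
\begin{proof}
Let the group act properly and cocompactly on the CAT(0) space $(Y,\rho)$, with every point within $D>0$ of the orbit of $o$. Take $L$ large, put $\delta=2D/L$, and use as generators all $g$ with $\rho(o,go)\le L+2D$. Word length then satisfies
\[\frac{\rho(o,go)}{(1+\delta)L}\le |g|\le \frac{\rho(o,go)}{L}+1.\]
Let $g_0=1,\dots,g_r$ be a geodesic in the Cayley graph, and let $m_i$ be the point a fraction $\lambda=i/r$ of the way along $[o,g_ro]$. For large $r$ the CAT(0) inequality gives
\[\rho(g_io,m_i)^2\le\lambda(1-\lambda)L^2\big((1+\delta)^2r^2-(r-1)^2\big)\le\delta L^2r^2.\]
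So for two such geodesics whose ends are at most $2$ apart, corresponding vertices are at word distance at most $3\sqrt\delta\,r$. Go back $\lceil2\sqrt\delta\,r\rceil$ steps along the first, cross over, and go forward along the second. This path lies in $B(r)$ and has length at most $8\sqrt\delta\,r$.
\end{proof}

\section{The group $G$ is CAT(0)}

List the primitive vectors of $\Z^2$ whose coordinates have absolute value at most $20$ in anticlockwise order as $u_j$, $j\in\Z/k\Z$, starting from $u_0=(1,0)$ and $u_1=(20,1)$. By the standard properties of Farey fractions, $u_j$ and $u_{j+1}$ form a basis of $\Z^2$, and $|u_j|+|u_{j+1}|\ge21$. The angle $\theta_j$ between them therefore has $\sin\theta_j\le1/20$, so
\[\theta_j<0.06,\qquad \sum_j\theta_j=2\pi.\]
Put $\theta=\theta_0$ and $q=k/4$. The list is invariant under a quarter turn, so $u_q=(0,1)$ and $\theta_q=\theta$.

Consider the right-angled Artin group
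\[A=\langle v_j,\ j\in\Z/k\Z\mid v_jv_{j+1}=v_{j+1}v_j\rangle.\]
We identify each subgroup $A_j=\langle v_j,v_{j+1}\rangle$ with $\Z^2=\Z^2\times0\subset\Z^3$ by $v_j\mapsto u_j$, $v_{j+1}\mapsto u_{j+1}$. Let $A'$ be a second copy of $A$, with subgroups $A_j'$, and let $R$ and $Q$ be two copies of $\Z^3$. Let $M_1,M_2$ be the rotations of $\R^3$ through $\arccos(3/5)$ about the first two coordinate axes. This angle is an irrational multiple of $\pi$, so they generate a dense subgroup of $SO(3)$. Finally let $E_1,E_2,E_3$ be the planes $\{w_3=0\}$, $\{w_2=0\}$, $\{w_2=w_3\}$, all of which contain the first axis.

\begin{defn}\label{def:G}
The group $G$ is the multiple HNN extension of $R*Q*A*A'$ with the following stable letters:
\begin{enumerate}
\item[(a)] for $i=1,2$, a letter conjugating $5R$ to $M_i(5R)\le R$ by $M_i$;
\item[(b)] a letter commuting with $\Z\times0\times0\le R$;
\item[(c)] for $i=1,2,3$, a letter conjugating $Q\cap E_i$ to $R\cap E_i$;
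\item[(d)] for each $A_j$ with $j\ne0$ and each $A'_j$ with $j\ne q$, a letter conjugating it to $\Z^2\le R$;
\item[(e)] a letter conjugating $A_0$ to $A_q'$;
\item[(f)] two letters whose associated subgroups are trivial.
\end{enumerate}
In (c), (d) and (e) the isomorphism is the identity in coordinates.
\end{defn}

\begin{lemma}
The group $G$ is the fundamental group of a compact non-positively curved space, so it is a torsion-free CAT(0) group. The subgroups $R$, $Q$, $A$ and $A'$ are undistorted.
\end{lemma}
\begin{proof}
Give the presentation complex of $A$ the metric in which its $j$th square is the parallelogram spanned by $u_j$ and $u_{j+1}$. The link of the vertex has vertices $v_j^{\pm}$. The edge from $v_j^{\pm}$ to $v_{j+1}^{\pm}$ has length $\theta_j$ if the signs agree and $\pi-\theta_j$ otherwise. If an embedded path in the link reverses direction in $\Z/k\Z$ at a vertex, its two edges at that vertex have total length $\pi$.

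An embedded cycle either winds round $\Z/k\Z$ or reverses direction at two non-adjacent vertices. Either way its length is at least $2\pi$, so the complex is non-positively curved \cite[II.5]{BH}. Similarly, an embedded path which leaves the link of the $j$th torus and returns to it either reverses direction or has length at least $2\pi-\theta_j$. Its length is thus at least $\pi$, so each torus is locally convex.

Take the wedge of two copies of this complex and two copies of $\R^3/\Z^3$. Each stable letter corresponds to two locally isometric maps into this wedge from a flat torus, a circle or a point $T$. Gluing in $T\times[0,1]$ along such maps preserves non-positive curvature \cite[II.11.13]{BH}. The four original pieces remain locally convex, so their universal covers embed as convex subspaces \cite[II.4.14]{BH}.
\end{proof}

Let $\Gamma_0$ be the Cayley graph of $G$ on the stable letters and the standard generators of the four factors. If $t$ is a stable letter or the inverse of one, with associated subgroup $H$, we call the set of edges $[gh,ght]$, $h\in H$, a \emph{wall attached along} $gH$. Let $V$ be one of $R,Q,A,A'$. Britton's Lemma and the normal form in free products give the following facts.
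\begin{itemize}
\item[(W1)] Each wall separates $\Gamma_0$ into two sides. A wall attached along a subset of $gV$ has $gV$ on one side, its \emph{near side}. Different walls attached to $gV$ have disjoint far sides.
\item[(W2)] A path which leaves $gV$ first returns to it either at the same vertex, or through the wall by which it left.
\end{itemize}

\section{Geodesics and stable norms}

From now on $\Gamma$ is any connected locally finite graph on which $G$ acts properly and cocompactly. The action is free, and we identify $G$ with the orbit of the base vertex. Fix an equivariant map $\Gamma\to\Gamma_0$ which is the identity on $G$ and sends vertices to vertices and edges to edge paths. We write $\bar\gamma$ for the image of a path $\gamma$, and use the map to speak of sides of walls in $\Gamma$. The letter $d$ always refers to the metric of $\Gamma$. Constants $C$ and $C_\eps$ may change from line to line.

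On each of the free abelian groups $V=R,Q,A_j,A'_j$, the \emph{stable norm} $\|g\|=\lim d(1,g^n)/n$ extends to a norm on $V\otimes\R$. It is standard that, for each $\eps>0$ and each vertex $y$,
\[\|g\|\le d(y,gy),\qquad d(1,g)\le(1+\eps)\|g\|+C_\eps.\]
Conjugate elements have the same stable norm. By (a), the norm on $R$ is invariant under $SO(3)$. Rescaling the lattice $\Z^3$ inside $\R^3$, we may assume that it is the Euclidean norm $|\cdot|$. Then by (c), (d) and (e):
\begin{itemize}
\item the norms on $A_j$ for $j\neq0$ and on $A_j'$ for $j\ne q$ are Euclidean;
\item $A_0$ and $A_q'$ have a common norm $\|\cdot\|_P$, which is Euclidean on $u_0,u_1,u_q,u_{q+1}$;
\item the norm $\|\cdot\|_Q$ is Euclidean on each plane $E_i$.
\end{itemize}

We will take limits in an asymptotic cone. Fix a non-principal ultrafilter. Limits are taken along it, and assertions about the terms of a sequence are meant for almost all $n$. Given $\lambda_n\to\infty$, let $X$ consist of the sequences $x=(x_n)$ of vertices with $d(1,x_n)=O(\lambda_n)$, with $d(x,y)=\lim d(x_n,y_n)/\lambda_n$. Sequences at distance $0$ represent the same point, so each point has a representative in $G$. Such a representative $(g_n)$ determines a \emph{$V$-flat}
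\[\iota:V\otimes\R\to X,\qquad \iota(w)=(g_n[\lambda_nw]),\]
where $[\,\cdot\,]$ is a nearest lattice point. This map is isometric for the stable norm. If $x_n$ and $y_n$ are on opposite sides of a wall attached along $g_nH$, where $H\le V$, then
\begin{equation}\label{eq:cut}
d(x,y)=\min_{p\in H\otimes\R}\big(d(x,\iota(p))+d(\iota(p),y)\big).
\end{equation}

We next study how geodesics move through $A$. Everything we say applies equally to $A'$, with indices shifted by $q$. For $g\in A$, let $\chi_j(g)$ be the integer $m$ of largest absolute value such that some shortest word for $g$ in the $v_i^{\pm1}$ begins with $v_j^m$. The \emph{support} of $g$ is $\{j:\chi_j(g)\ne0\}$. Put $N_j=\langle v_{j-1},v_j,v_{j+1}\rangle$. Any two shortest words for $g$ differ by commutations of adjacent letters (see \cite{Charney}), which gives the following.
\begin{itemize}
\item The support of any $g\ne1$ has the form $\{j\}$ or $\{j,j+1\}$.
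\item Along an edge at most one $\chi_j$ changes. If it does, the edge is labelled $v_j$ and lies in $N_j$.
\item Left multiplication by $v_j^m$ adds $m$ to $\chi_j$ and does not change $\chi_{j\pm1}$.
\item If $g$ and $h$ have disjoint supports, the word length of $g^{-1}h$ is the sum of their word lengths.
\end{itemize}
So along a path avoiding $1$, the support moves step by step on the cycle $\dots,\{j\},\{j,j+1\},\{j+1\},\dots$.

\begin{defn}
An edge path in $A$ \emph{circles} $z\in A$ if, for some $j$, the elements $z^{-1}g$ with $g$ on the path have non-empty supports avoiding $\{j-1,j,j+1\}$, and the supports at the two ends are $\{j+2\}$ and $\{j-2\}$. A \emph{crossing of $j$} is a subpath whose vertices all have support $\{j\}$, and whose two neighbouring vertices on the path have supports $\{j-1,j\}$ and $\{j,j+1\}$.
\end{defn}

\begin{lemma}\label{lem:cross}
A crossing of $j$ either passes through or circles some $z\in\langle v_j\rangle$.
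\end{lemma}
\begin{proof}
Suppose that it misses $\langle v_j\rangle$. An element of $N_j$ with support $\{j\}$ lies in $\langle v_j\rangle$, so $\chi_j$ has a constant value $m$ on the crossing. Put $z=v_j^m$. The supports of the elements $z^{-1}g$ are non-empty and avoid $\{j-1,j,j+1\}$. The ends of the crossing lie in $N_{j-1}$ and $N_{j+1}$, so the supports there are $\{j-2\}$ and $\{j+2\}$.
\end{proof}

Let $\gamma$ be a geodesic in $\Gamma$. Give each vertex of $\bar\gamma$ the \emph{time} of the part of $\gamma$ from which it comes. Consider a subpath of $\bar\gamma$ with both ends in $A$. By (W2), each of its excursions outside $A$ starts and ends in one coset of some $A_j$. Replace the excursion by an edge path in that coset which stays uniformly close to the straight segment, or by a pause if its ends coincide, and interpolate times linearly. We call the result a \emph{trace}. Its \emph{original} vertices are those inherited from $\bar\gamma$, and its \emph{duration} is the time between its ends. For vertices $p,p'$ on a trace,
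\begin{equation}\label{eq:trace}
d(p,p')\le(1+\eps)\,|\mathrm{time}(p)-\mathrm{time}(p')|+C_\eps .
\end{equation}
The distance between the ends of a trace equals its duration up to a bounded error. So for a sequence of traces of duration $O(\lambda_n)$ near the identity, vertices $p_n,p_n',p_n''$ which occur in this order satisfy
\begin{equation}\label{eq:taut}
d(p,p'')=d(p,p')+d(p',p'')\quad\text{in }X.
\end{equation}

\begin{lemma}\label{lem:circle}
For each $\eps>0$ there is $C_\eps$ such that, if a subpath $\sigma$ of a trace of duration $T$ circles $z$, then $d(z,\sigma)\le\eps T+C_\eps$.
\end{lemma}
\begin{proof}
Relative to $z$, the ends of $\sigma$ have disjoint supports. As $A$ is undistorted, there is $c>0$ such that these ends are at distance at least $c\,d(z,\sigma)$ from each other. If the lemma fails, then by \eqref{eq:trace} there are counterexamples with $T_n\to\infty$. Translate them to the identity and take $\lambda_n=T_n$. We obtain paths $\sigma_n$ circling points $z_n$, whose \emph{radius} $r=\lim d(z_n,\sigma_n)/\lambda_n$ is positive.

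We claim that any such sequence of subpaths of traces, of radius $r$, contains boundedly many disjoint circling subpaths whose radii sum to at least $6r/5$. Applying the claim repeatedly gives disjoint circling subpaths with arbitrarily large total radius. By \eqref{eq:taut} and the first paragraph, that total is at most $1/c$ times the distance in $X$ between the ends of $\sigma$. So the claim gives a contradiction.

To prove the claim, translate $z_n$ to $1$. The path contains disjoint crossings of $m=k-5$ consecutive indices, in order, which we number $1,\dots,m$. Let $z_i\in X$ be the point given by Lemma \ref{lem:cross} for the $i$th crossing. Let $p_i$ be a nearest point to $z_i$ on that crossing, and put $r_i=d(z_i,p_i)$ and $b_i=d(z,z_i)$. Then $b_i\ge r-r_i$, and it is enough to show that $\sum r_i\ge6r/5$. By \eqref{eq:taut} and the triangle inequality,
\begin{equation}\label{eq:upper}
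\sum_{i<m}d(z_i,z_{i+1})\le b_1+b_m+2\sum_i r_i .
\end{equation}

The points $z_i,z_{i+1}$ lie on the two axes of an $A_j$-flat through $z$. Let $\vartheta_i=\theta_j$ if $j\ne0$, and $\vartheta_i=0$ if $j=0$. Choose points $w_i$ in the Euclidean plane with $|w_i|=b_i$, whose arguments increase by the amounts $\vartheta_i$. Then $d(z_i,z_{i+1})\ge|w_i-w_{i+1}|$, and $\sum\vartheta_i\ge2\pi-7(0.06)$.

Divide the steps into three consecutive blocks, so that the first and last each have total angle between $\pi/2$ and $\pi/2+0.06$. The middle block then has total angle at least $\pi-0.54>2.6$. The first block contributes at least $b_1$ to the left side of \eqref{eq:upper}, and the last contributes at least $b_m$. Each step in the middle contributes at least $b_i\sin\vartheta_i\ge0.99\,r\vartheta_i-0.06\,r_i$. Hence $2.06\sum r_i\ge2.57\,r$, which proves the claim.
\end{proof}

Let $\Pi_j\subset X$ be the $A_j$-flat through the identity, and let $L_j$ be the line in direction $u_j$ shared by $\Pi_{j-1}$ and $\Pi_j$.

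\begin{lemma}\label{lem:chain}
Let $x\in\Pi_i$ and $y\in\Pi_l$, with $i\ne l$, lie on none of the lines $L_j$. There are points $z_j\in L_j$ such that one of the chains
\[x,z_{i+1},z_{i+2},\dots,z_l,y\qquad\text{or}\qquad x,z_i,z_{i-1},\dots,z_{l+1},y\]
has length $d(x,y)$.
\end{lemma}
\begin{proof}
Represent $x$ and $y$ by sequences in $A_i$ and $A_l$, and take traces of geodesics between them. If these pass through $1$, let every $z_j$ be the origin. Otherwise, after the last vertex with support $\{i,i+1\}$, the support travels to $\{l,l+1\}$ one way or the other round the cycle. So the intermediate indices are crossed in order. Now apply Lemma \ref{lem:cross}, Lemma \ref{lem:circle} and \eqref{eq:taut}.
\end{proof}

The next lemma is where we use that $\Gamma$ is a graph rather than an arbitrary geodesic space.

\begin{lemma}\label{lem:rational}
Let $V$ be $A_0$ or $Q$, and let $\xi$ be a linear functional on $V\otimes\R$ of dual norm $1$. Then $\xi(w)=\|w\|$ for some $w\neq0$ which lies in $V$ or, when $V=Q$, in one of the planes $E_i$.
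\end{lemma}
\begin{proof}
Suppose not. We write $V$ additively. Let $g\in V$ tend to infinity along a direction in which $\xi$ attains its norm. Let $\gamma$ be a geodesic from $1$ to $g$, of length $T$, so that $\xi(g)=T-o(T)$. We first show that, for some constants $c,D>0$ and all large $T$,
\begin{equation}\label{eq:returns}
\text{at least $cT$ vertices of $\gamma$ lie within distance $D$ of $V$.}
\end{equation}

Let $V=Q$. There is $\kappa\in(0,1)$ with $\xi\le\kappa\|\cdot\|$ on each $E_i$. Cut $\bar\gamma$ at every visit to $Q$, obtaining $M$ pieces. By (W2), each piece is a single edge or has displacement in some $E_i$. Thus $\xi(g)\le\kappa T+CM$. So $M$ is at least linear in $T$, which gives \eqref{eq:returns}.

Let $V=A_0$. There is $\kappa\in(0,1)$ with $|\xi|\le\kappa\|\cdot\|$ on $u_0,u_1,u_q,u_{q+1}$. Let $t$ be the letter (e), and cut $\bar\gamma$ at every visit to $A_0\cup tA_q'$. Each piece other than a single edge stays on one side of the wall between these two cosets. By symmetry, consider a piece with both ends in $A_0$, and let $T'$ be the duration of its trace.

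None of the cosets used in forming this trace is $A_0$ itself. Since $N_0\cap N_1=A_0$, at most one of $\chi_0,\chi_1$ varies on each inserted segment. Define a \emph{turn} to be a subpath on which $\chi_0$ and $\chi_1$ are constant, preceded by an edge changing one of them and followed by an edge changing the other. Every turn thus contains an original vertex.

Let $z_1,\dots,z_m$ be the values of $v_0^{\chi_0}v_1^{\chi_1}$ on the turns, and let $z_0,z_{m+1}$ be the ends of the piece. Each $z_{i+1}-z_i$ is a multiple of $u_0$ or $u_1$. If the $i$th turn misses $z_i$, its supports relative to $z_i$ avoid $\{0,1\}$ and run between $\{-1\}$ and $\{2\}$, as in Lemma \ref{lem:cross}. So it contains a subpath circling $z_i$.

Let $T_i$ be the duration of the shortest subpath with original ends which contains the $i$th turn. Each inserted segment is counted at most twice, so $\sum T_i\le2T'$. By Lemma \ref{lem:circle}, the $i$th turn comes within $\eps T_i+C_\eps$ of $z_i$. With \eqref{eq:trace} this gives
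\[\xi(z_{m+1}-z_0)\le\kappa\sum_i d(z_i,z_{i+1})\le\kappa(1+5\eps)T'+C_\eps(m+1).\]
Fix $\eps$ with $\kappa(1+5\eps)<1$ and sum over the pieces. We find that the number of pieces plus the number of turns is at least $c'T$, for some $c'>0$. At most $c'T/2$ turns have $T_i>4/c'$. Each remaining turn, and each piece, contains a vertex of $\bar\gamma$ at bounded distance from $A_0$. This proves \eqref{eq:returns}.

We now treat both cases together. The vertices within $D$ of $V$ form finitely many $V$-orbits. So after decreasing $c$, the geodesic $\gamma$ visits vertices $h_1y,\dots,h_my$ at times $t_1<\dots<t_m$, where $h_i\in V$ and $m\ge cT$. The function $b(y')=\inf_{h\in V}(\xi(h)+d(h,y'))$ on $\Gamma$ is $1$-Lipschitz, equals $\xi$ on $V$, and satisfies $b(hy')=\xi(h)+b(y')$. Hence
\[\sum_{i<m}\big(t_{i+1}-t_i-\xi(h_{i+1}-h_i)\big)\le T-\xi(g)=o(T),\]
and all terms are non-negative. At least $cT/2-1$ of them have $t_{i+1}-t_i\le2/c$. For these, $h_{i+1}-h_i$ is a non-zero lattice vector of norm at most $t_{i+1}-t_i$, so it belongs to a fixed finite set. On that set $\|\cdot\|-\xi$ has a positive minimum, by assumption. So the sum is at least linear in $T$, a contradiction.
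\end{proof}

\section{The graph $\Gamma$ is not almost convex}

For $V=R$ or $Q$, consider the functions on $\R^3$ of the form
\[w\mapsto\lambda\,d(x,\iota(w/\lambda))+c,\]
where $x\in X$, $\iota$ is a $V$-flat, $\lambda>0$ and $c\in\R$. Let $\F_V$ be the closure of this set under locally uniform convergence. Its members are $1$-Lipschitz for the stable norm. It is invariant under translation, rescaling and addition of constants. So if $f\in\F_V$, then $\F_V$ contains every \emph{tangent} of $f$ at a point $y$, meaning every subsequential limit of $(f(y+tw)-f(y))/t$ as $t\to0^+$. If $t$ is one of the letters (a), the cosets $g_nR$ and $g_nt^{\pm1}R$ give the same flat with parametrisations differing by $M_i^{\pm1}$. Hence $\F_R$ is invariant under $SO(3)$.

We identify linear functionals with vectors using the inner product. A \emph{wedge} is a function $\min(\xi\cdot w,\eta\cdot w)$, where $\xi,\eta$ are distinct unit vectors, and its \emph{angle} is the angle between them. We will show that $\F_R$ contains a wedge, and then that it contains one of angle $\pi$. Let $e$ be a unit vector along the first axis.

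\begin{lemma}\label{lem:seed}
The set $\F_R$ contains a wedge.
\end{lemma}
\begin{proof}
Write $\nu_\beta=(\cos\beta,\sin\beta)$. If $\|\nu_\beta\|_P=1$ for all $\beta\in(0,\theta/2)$, then for such $\beta$ the functional $\nu_\beta$ attains its norm only in direction $\nu_\beta$. For irrational slopes this contradicts Lemma \ref{lem:rational}. So we can choose $\beta\in(0,\theta/2)$ such that $x=\nu_\beta$ has $\|x\|_P\ne1$ and $\|\cdot\|_P$ is differentiable at $x$. We work in $A$ if $\|x\|_P>1$, and in $A'$ if $\|x\|_P<1$.

Map $\R^2$ to $X$ by sending the sector between $u_j$ and $u_{j+1}$ to the same sector of $\Pi_j$. This preserves the length of paths outside the interior of one \emph{exceptional} sector. That sector has arguments $[0,\theta]$ for $A$, and $[\pi/2,\pi/2+\theta]$ for $A'$. Let $\Sigma\subset\Pi_{k/2}$ be the sector with arguments $[\pi,\pi+\theta]$. Put
\[f(y)=d(x,y)-d(x,0),\qquad f_0(y)=\limsup_{t\to0^+}f(ty)/t.\]
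We will find angles $0\le\beta_0<\beta_1$ with $\beta_0+\beta_1<2\theta$ such that the wedge $W(y)=\min(-\nu_{\beta_0}\cdot y,-\nu_{\beta_1}\cdot y)$ satisfies:
\begin{enumerate}
\item[(i)] $f\ge W$ on $\Pi_{k/2}$;
\item[(ii)] $f_0(y)\le W(y)$ for $y\in\Sigma$ with argument in $(\pi+\beta_0,\pi+\beta_1)$.
\end{enumerate}
For (ii) we use the following consequence of the triangle inequality. Suppose that $f_0(u)\le-\nu\cdot u$ for unit vectors $u$ and $\nu$. Suppose also that the half-line from $y$ in direction $\nu$ reaches the ray through $u$ without entering the exceptional sector. Then $f_0(y)\le-\nu\cdot y$. When $\nu=u$ the same conclusion follows by using segments from $y$ to distant points of the ray, provided that these avoid the exceptional sector.

\emph{Case 1: $\|x\|_P>1$.} Let $\xi$ be the derivative of $\|\cdot\|_P$ at $x$. Define $\beta_0$ and $\beta_1$ by
\[\beta_0=\arccos\xi(\nu_0),\qquad\theta-\beta_1=\arccos\xi(\nu_\theta).\]
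If $\beta_1\le\beta_0$, choose $\beta'\in[0,\theta]\cap[\beta_1,\beta_0]$. Then $\xi\le\nu_{\beta'}$ on both $\nu_0$ and $\nu_\theta$, so $\|x\|_P=\xi(x)\le1$, which is false. Hence $0\le\beta_0<\beta_1\le\theta$.

Take the functional $-\xi$ on $\Pi_0$ and the functional $-\nu_{\beta_1}$ on $\Pi_1,\dots,\Pi_{k/2}$. They have norm $1$ and agree on the shared lines. So an anticlockwise chain from $x$ to $y\in\Pi_{k/2}$ has length at least $d(x,0)-\nu_{\beta_1}\cdot y$. In the same way a clockwise chain has length at least $d(x,0)-\nu_{\beta_0}\cdot y$. Lemma \ref{lem:chain} and continuity give (i).

We have $f_0(\nu_\theta)=-\nu_{\beta_1}\cdot\nu_\theta$ and $f_0(\nu_0)=-\nu_{\beta_0}\cdot\nu_0$. For $y$ as in (ii), the half-lines from $y$ in directions $\nu_{\beta_1}$ and $\nu_{\beta_0}$ pass on opposite sides of the origin, towards the rays through $\nu_\theta$ and $\nu_0$ respectively. This gives (ii).

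\emph{Case 2: $\|x\|_P<1$.} Put $\beta_0=\beta$, $u=\nu_{\pi/2}$, $u'=\nu_{\pi/2+\theta}$ and
\[\mu=\min_{s\in\R}\big(-s\sin\beta+\|u'-su\|_P\big).\]
For some $s>0$ the vector $u'-su$ is a negative multiple of $x$. Using this $s$ gives $\mu<-x\cdot u'=\sin(\theta-\beta)$. The expression is convex in $s$ and equals $1$ at $s=0$, so the minimum is attained at a positive $s$. Since $\|u'-su\|_P\ge|1-s|$ there, we have $\mu\ge-\sin\beta$. Thus
\[\mu=\sin(\theta-\beta_1)=-\nu_{\beta_1}\cdot u'\quad\text{for some }\beta_1\in(\beta,\beta+\theta],\]
and $\beta_0+\beta_1<2\theta$.

By the Hahn--Banach theorem, the functional $\zeta$ with $\zeta(u)=-\sin\beta$ and $\zeta(u')=\mu$ has dual norm at most $1$ for $\|\cdot\|_P$. For anticlockwise chains use $-x$ on $\Pi_0,\dots,\Pi_{q-1}$, then $\zeta$ on $\Pi_q$, and then $-\nu_{\beta_1}$. For clockwise chains use $-x$ throughout. This gives (i) as before.

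Straight segments from $x$ show that $f_0(u)\le-\sin\beta$, and that $f_0(y)\le-x\cdot y$ for $y$ as in (ii). The minimising value of $s$ then gives $f_0(u')\le\mu$. The half-line from $y$ in direction $\nu_{\beta_1}$ reaches the ray through $u'$, and (ii) follows.

\smallskip
In both cases, a letter (d) attaches an $R$-flat along $\Pi_{k/2}$, on the far side of a wall from $x$. By \eqref{eq:cut} and (i), we have $f\ge W$ on this whole copy of $\R^3$. Let $f_1\in\F_R$ be a tangent of $f$ at $0$. Then $f_1\ge W$. By (ii), equality holds in a planar neighbourhood of the point $y_0=-\nu_{(\beta_0+\beta_1)/2}$, which is interior to $\Sigma$. For a small fixed $s>0$, for $i=0,1$ and for all $w\in\R^3$,
\[W(y_0)+W(w)\le f_1(y_0+w)\le W(y_0)-s+|w-s\nu_{\beta_i}|\le W(y_0)-\nu_{\beta_i}\cdot w+\frac{|w|^2}{2s}.\]
So the tangent of $f_1$ at $y_0$ is $W$.
\end{proof}

The next lemma describes what happens to these functions on passing between $R$ and $Q$.

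\begin{lemma}\label{lem:refract}
Let $\{V,V'\}=\{R,Q\}$, let $E$ be one of the planes $E_i$, and let $n$ be a unit normal to $E$. Suppose that some $f\in\F_V$ restricts on $E$ to the minimum of two distinct linear functionals of norm at most $1$. If $V'=Q$, suppose that both norms are less than $1$. Extend each functional to $\R^3$, with dual $V'$-norm at most $1$, so that its value on $n$ is as large as possible. Then the minimum of the two extensions belongs to $\F_{V'}$.
\end{lemma}
\begin{proof}
For $h\in\F_V$ put $h'(w)=\inf_{p\in E}(h(p)+\|w-p\|_{V'})$. Suppose first that $h$ is defined by a point $x$ and the flat of a sequence $(g_m)$. Fix $a\in V\setminus E$. The walls of type (c) attached along $g_m(V\cap E)$ and $g_ma(V\cap E)$ are distinct and have the same limit in $X$. By (W1), one of them has $x_m$ on its near side. Applying \eqref{eq:cut} to the $V'$-flat beyond that wall shows that $h'\in\F_{V'}$.

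Now write $f$ as a limit of such functions $h$. To see that $h'\to f'$, we need only check that distant points $p$ can be ignored in the infimum. If $|p|\ge s$ and $p'=sp/|p|$, then $h(p)+|p|\ge h(p')+s$. When $V'=Q$, this gives $h(p)+\|w-p\|_Q\ge h(p')+s-\|w\|_Q$. The right side is large when $s$ is large and $h$ is close to $f$, because both norms are less than $1$. When $V'=R$, it gives
\[h(p')+|w-p'|\le h(p)+|w-p|+|w|^2/2s.\]
So in both cases $f'\in\F_{V'}$.

By the Hahn--Banach theorem, on the half-space $n\cdot w>0$ the function $f'$ is the minimum of the two extensions. They differ on $E$, so they agree at some point of this half-space. Take the tangent of $f'$ there.
\end{proof}

\begin{lemma}\label{lem:amplify}
The function $w\mapsto-|e\cdot w|$ belongs to $\F_R$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:seed} and closedness, there is a largest angle $\alpha>0$ of a wedge in $\F_R$. By rotation invariance, every wedge of angle $\alpha$ lies in $\F_R$. We suppose that $\alpha<\pi$ and derive a contradiction.

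Let $B^*$ be the dual unit ball of $\|\cdot\|_Q$. Its orthogonal projection to each $E_i$ is the unit disc. Let $a_i\in E_i$ be a unit vector orthogonal to $e$. For $\rho\in(0,\pi)$ consider the compact convex set
\[\Omega_\rho=\{\zeta\in e^\perp:\ e\cos\rho+\zeta\sin\rho\in B^*\}.\]
Each of the three functionals $a_i$ maps $\Omega_\rho$ onto $[-1,1]$.

Choose $i\ne l$ and a unit normal $n$ to $E_i$. For $\phi\in(0,\pi)$, let $\zeta$ be the point of $\Omega_\rho$ with $a_i\cdot\zeta=\cos\phi$ and with $n\cdot\zeta$ largest. Define $\psi_\rho(\phi)=\arccos(a_l\cdot\zeta)$ and
\[\xi(\rho,\phi)=e\cos\rho+(a_i\cos\phi+n\sin\phi)\sin\rho.\]
The cosine of the angle between $\xi(\rho,\phi)$ and $\xi(\rho',\phi')$ is
\[\cos\rho\cos\rho'+\sin\rho\sin\rho'\cos(\phi-\phi').\]
If this angle is $\alpha$, we claim that
\begin{equation}\label{eq:contract}
|\psi_\rho(\phi)-\psi_{\rho'}(\phi')|\le|\phi-\phi'|.
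\end{equation}
We may assume that the left side is non-zero. Apply Lemma \ref{lem:refract} to the wedge defined by the two vectors, passing from $R$ to $Q$ across $E_i$, and then from $Q$ to $R$ across $E_l$. The result is a wedge in $\F_R$ whose angle is given by the same formula, with $\phi,\phi'$ replaced by $\psi_\rho(\phi),\psi_{\rho'}(\phi')$. Its angle is at most $\alpha$, which proves \eqref{eq:contract}.

Now fix $\rho<\min(\alpha/2,\pi-\alpha)$. Let $\phi_1<\phi_2$ have midpoint $\phi_0$. The vector $\xi(\rho',\phi_0)$ makes equal angles with $\xi(\rho,\phi_1)$ and $\xi(\rho,\phi_2)$. As $\rho'$ increases from $\rho$ to $\pi$, this angle goes from at most $2\rho$ to $\pi-\rho$, so at some point it equals $\alpha$. Two applications of \eqref{eq:contract} give $|\psi_\rho(\phi_1)-\psi_\rho(\phi_2)|\le\phi_2-\phi_1$. Thus $\psi_\rho$ is $1$-Lipschitz, for every choice of $i$, $l$ and $n$.

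The set $\Omega=\Omega_\rho$ lies in the hexagon $\{|a_i\cdot\zeta|\le1,\ i=1,2,3\}$ and meets all six of its sides. Every open half-plane bounded by a line through $0$ contains a whole side of this hexagon. Hence $0$ is an interior point of $\Omega$.

Each $\zeta\in\partial\Omega$ gives a functional of dual norm $1$, to which Lemma \ref{lem:rational} applies. If that functional attains its norm on $E_i$, then $a_i\cdot\zeta=\pm1$. Otherwise it attains its norm at a lattice vector not parallel to $e$, and $\zeta$ lies on a line determined by that vector. So $\partial\Omega$ is covered by countably many lines, and therefore contains a segment $I$.

At least two of the three functionals, say $a_i$ and $a_l$, are non-constant on $I$. On the interior of $I$ put $\phi=\arccos(a_i\cdot\zeta)$ and $\psi=\arccos(a_l\cdot\zeta)$. We have shown that each of these is a $1$-Lipschitz function of the other, so $\psi=\pm\phi+c$ for a constant $c$. But $\cos\psi$ is an affine function of $\cos\phi$. Since $1$, $\cos\phi$ and $\sin\phi$ are linearly independent on any interval, it follows that $\cos\psi=\pm\cos\phi$. Thus $I$ lies on a line through $0$. This is impossible, because $I\subset\partial\Omega$ and $0$ is interior to $\Omega$.
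\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $G$ be the torsion-free CAT(0) group of Definition \ref{def:G}. No connected locally finite graph on which $G$ acts properly and cocompactly is almost convex. In particular, $G$ is not almost convex with respect to any finite generating set.
\end{thm}
\begin{proof}
Suppose that $\Gamma$ is almost convex. Let $C$ be the constant of Lemma \ref{lem:push}, which applies to balls centred at any element of $G$. Choose $\delta>0$ with $6(C+1)\delta<1$.

By Lemma \ref{lem:amplify}, after multiplying the $\lambda_n$ by a constant, there are a point $x=(x_n)$ with $x_n\in G$ and an $R$-flat $\iota$ such that $f(s)=d(x,\iota(se))$ satisfies
\[f(\pm1)\le f(0)-1+\delta^2.\]
Let $\iota$ be defined by $(g_n)$, and let $H=\Z\times0\times0\le R$. The letter (b) and its inverse give two walls attached along $g_nH$. One of them has $x_n$ on its near side. Beyond this wall is an $R$-flat $\iota'$ which agrees with $\iota$ on $\R e$. Put $y_\pm=\iota'(\pm3\delta^2e+\delta e')$, where $e'$ is a unit vector orthogonal to $e$. These points are at distance $6\delta^2$ from each other and $\delta$ from $\iota(\R e)$. Moreover
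\begin{equation}\label{eq:low}
d(x,y_\pm)\le f(\pm1)+\sqrt{(1-3\delta^2)^2+\delta^2}\le f(0)-\delta^2.
\end{equation}

Apply Lemma \ref{lem:push} to geodesics joining the representatives of $y_+$ and $y_-$. We obtain paths $p_n$ joining them such that every point $y\in X$ represented by vertices of the $p_n$ satisfies
\begin{equation}\label{eq:inside}
d(x,y)\le f(0)-\delta^2,\qquad d(y_+,y)\le6(C+1)\delta^2<\delta.
\end{equation}
The second inequality shows that $p_n$ stays on the far side of the wall.

Divide the line $g_nH$ at $g_n$ into its positive and negative halves. For a vertex $v$, let $f_n^\pm(v)$ be the minimum of $d(x_n,h)+d(h,v)$ over $h$ in the corresponding half. These functions are $1$-Lipschitz, and their rescaled limits are
\[f^\pm(y)=\min_{s\ge0}\big(f(\pm s)+d(\iota(\pm se),y)\big).\]
Beyond the wall we have $d(x,y)=\min(f^+(y),f^-(y))$ by \eqref{eq:cut}. For $s,s'\ge0$ we have $f(s)\ge f(0)-s$ and $f(-s')\ge f(0)-s'$, while $\iota(se)$ and $\iota(-s'e)$ are $s+s'$ apart. Therefore
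\[f^+(y)+f^-(y)\ge2f(0)\quad\text{for every }y.\]
The estimate \eqref{eq:low} shows that $f^\pm(y_\pm)<f(0)$. So $f_n^+-f_n^-$ is negative at one end of $p_n$ and positive at the other. Choose a vertex $y_n$ of $p_n$ at which its absolute value is at most $2$. Then $y=(y_n)$ satisfies $d(x,y)=f^+(y)=f^-(y)\ge f(0)$, contradicting \eqref{eq:inside}.
\end{proof}

\section{Loop shortening and fellow traveler properties}

Two paths \emph{$D$-fellow travel} if they are within distance $D$ at all times, where a path remains at its endpoint once it has finished. A Cayley graph has the \emph{loop shortening property} (LSP) if, for some $D$, every loop of positive length is $D$-fellow travelled by a shorter loop. It has the \emph{basepoint loop shortening property} (BLSP) if the shorter loop can be given the same starting point. It has the \emph{falsification by fellow traveler property} (FFTP) if, for some $D$, every non-geodesic path is $D$-fellow travelled by a shorter path with the same ends. The last property is due to Neumann and Shapiro \cite{NS}, and the first two to Elder \cite{ElderLoop}, who proved that BLSP implies AC. Thus
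\[\text{FFTP}\Rightarrow\text{BLSP}\Rightarrow\text{AC}\Rightarrow P(2)\Rightarrow\text{M$'$AC}\Rightarrow\text{MAC},\]
and Theorem \ref{thm:main} rules out FFTP and BLSP for $G$. To rule out LSP we adapt Elder's argument, using the letters (f) to hold the basepoint in place.

\begin{thm}
No Cayley graph of $G$ on a finite generating set has the loop shortening property.
\end{thm}
\begin{proof}
Suppose that the Cayley graph $\Gamma$ has LSP, with an integer constant $D$. We show that it is almost convex, contrary to Theorem \ref{thm:main}.

Let $u,v$ be at distance $r$ from $1$, with $r$ large and $d(u,v)\le2$. Let $\ell$ be a geodesic triangle with corners $1,u,v$. Choose one of the two letters (f), say $s$, such that the normal form of $u$ does not begin with $s^{\pm1}$. The edge $[1,s]$ of $\Gamma_0$ is a wall separating $u$ from $su$. There is a constant $K$ such that every path in $\Gamma$ between its two sides has a vertex within $K$ of both $1$ and $s$.

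Join $\ell$ to $s\ell$ by going back and forth along a geodesic from $1$ to $s$. This gives a loop of length at most $4r+K'$, for a constant $K'$. Apply LSP $m=K'+4K$ times, taking $K$ and $K'$ to be integers. We obtain a loop $\ell'$ of length at most $4r-4K$ which $Dm$-fellow travels the original loop.

Consider the part of $\ell$ which starts $Dm$ steps before $u$ and ends $Dm$ steps after $v$, and the corresponding part of $s\ell$. For large $r$, the parts of $\ell'$ traversed at these times lie on opposite sides of the wall and far from it. So $\ell'$ divides into two arcs, each containing one of these parts, with ends within $K$ of both $1$ and $s$. One arc has length at most $2r-2K$, so it lies within distance $r$ of both $1$ and $s$.

Translating by $s^{-1}$ if necessary, we obtain a path in $B(r)$ of length at most $2Dm+2$. Its ends are within $Dm$ of the points at distance $r-Dm$ from $1$ on the sides $[1,u]$ and $[1,v]$ of $\ell$. Joining these up gives a path from $u$ to $v$ in $B(r)$ of length at most $6Dm+2$.
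\end{proof}

Together with Proposition \ref{prop:linear}, this determines which conditions in the chain above every CAT(0) group satisfies for some generating set, with one exception. Our argument does not decide Po\'enaru's condition $P(2)$, and we do not know whether $G$ satisfies it.

\begin{thebibliography}{99}
\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{Cannon} J. W. Cannon, Almost convex groups, \emph{Geom. Dedicata} 22 (1987), 197--210.
\bibitem{CFGT} J. W. Cannon, W. J. Floyd, M. A. Grayson and W. P. Thurston, Solvgroups are not almost convex, \emph{Geom. Dedicata} 31 (1989), 291--300.
\bibitem{Charney} R. Charney, An introduction to right-angled Artin groups, \emph{Geom. Dedicata} 125 (2007), 141--158.
\bibitem{DS} M. W. Davis and M. Shapiro, Coxeter groups are almost convex, \emph{Geom. Dedicata} 39 (1991), 55--57.
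\bibitem{ElderLoop} M. Elder, The loop shortening property and almost convexity, \emph{Geom. Dedicata} 102 (2003), 1--18.
\bibitem{ElderWise} M. Elder, A non-Hopfian almost convex group, \emph{J. Algebra} 271 (2004), 11--21.
\bibitem{EH} M. Elder and S. Hermiller, Minimal almost convexity, \emph{J. Group Theory} 8 (2005), 239--266.
\bibitem{EP} A. Elvey Price, A Cayley graph for $F_2\times F_2$ which is not minimally almost convex, arXiv:1611.00101.
\bibitem{Hoda} N. Hoda, Crystallographic Helly groups, arXiv:2010.07407.
\bibitem{LM} I. J. Leary and A. Minasyan, Commensurating HNN extensions: nonpositive curvature and biautomaticity, \emph{Geom. Topol.} 25 (2021), 1819--1860.
\bibitem{MS} C. F. Miller III and M. Shapiro, Solvable Baumslag--Solitar groups are not almost convex, \emph{Geom. Dedicata} 72 (1998), 123--127.
\bibitem{NS} W. D. Neumann and M. Shapiro, Automatic structures, rational growth, and geometrically finite hyperbolic groups, \emph{Invent. Math.} 120 (1995), 259--287.
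\bibitem{Thiel} C. Thiel, \emph{Zur Fast-Konvexit\"at einiger nilpotenter Gruppen}, Bonner Math. Schriften 234, 1992.
\end{thebibliography}

\end{document}
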